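\documentclass[10pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maincor}{Corollary \ref{main_cor}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Read}{\mathsf{read}}

\title{Compressed Stallings folding in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linton showed that the Stallings automaton of a subgroup of a free group, given by $k$ straight-line programs of total size $n$, can be computed in time $n^{O(k)}$, and deduced the same bound for membership, shortest coset representatives and intersections with cyclic subgroups. We give a short proof of these results that needs only equality and subword tests for compressed words. Its running time is polynomial in $n$ with an exponent independent of $k$, which answers a question of Lohrey in full.
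\end{abstract}

\section{Introduction}

Membership in a finitely generated subgroup of a free group is decided by Stallings' method \cite{sta_83,kapovich_02}: draw the generators as loops at a common vertex, fold edges together until the graph is deterministic, and try to read the given word along a loop. When the words are written out letter by letter, this takes almost linear time \cite{touikan_06}.

The problem becomes harder when the words are given succinctly. Gurevich and Schupp \cite{gurevich_07} found a polynomial-time algorithm for inputs containing powers of letters with binary exponents, and Lohrey \cite{lohrey_21} extended it to powers of words. Both formats are special cases of \emph{straight-line programs} (SLPs). Lohrey asked in \cite{lohrey_21,lohrey_21_compression} whether polynomial time still suffices when the generators and the word to be tested are all given by SLPs. This is the \emph{fully compressed subgroup membership problem}. Linton \cite{linton_21} solved it in time $n^{O(k)}$, where $n$ is the size of the input and $k$ is the number of generators, by computing a compressed Stallings automaton. Kapovich \cite{kapovich_26} has since used this result to put compressed primitivity in NP for free groups of fixed rank. We give a simpler proof of Linton's theorem, and it also removes $k$ from the exponent. We know of no earlier proof of the following statement.

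\begin{maincor}
The fully compressed subgroup membership problem for free groups is in P, even when the number of generators of the subgroup is part of the input.
\end{maincor}

The full result is Theorem \ref{main_subgroup}, and the folding procedure is Algorithm \ref{folding_algorithm}. There are two things to do.

The first is to read a compressed word as far as possible in a folded graph with compressed labels. Linton does this by combining Je\.{z}'s recompression theorem for compressed automata \cite{jez_14}, results on fibre products of graphs from \cite{linton_intersections}, and an algorithm for intersecting a compressed automaton with a language $uv^*$. We use none of these. Instead we show that the paths with a given label follow only polynomially many sequences of edges (Lemma \ref{routes}), so that the obvious recursion on the SLP is fast once it remembers its answers. The proof rests on the periodicity of overlapping occurrences, a familiar tool for compressed words \cite{karpinski_95,plandowski_99,lifshits_07} that is also used in \cite{linton_21}.

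The second is to bound the number of folding steps. We keep two ideas from \cite{linton_21}: an edge should be pushed along a folded subgraph in one step, and the absorption of a longest edge removes a definite proportion of the graph. Linton applies these in a recursion of depth $O(k)$. We replace the recursion with a single loop, and a potential function shows that shrinking \emph{any} leafless subgraph by a definite proportion is progress (Lemma \ref{potential}). This use of a potential is in the spirit of \cite{lll_82,aht_06}. The potential itself trades length against rank, as in Cunningham's work on the strength of networks \cite{cunningham_85}, and its topological part is modelled on Handel and Mosher's depth of a free factor system \cite{handel_14}.

\section{Preliminaries}

Let $F(\Sigma)$ be the free group on a finite set $\Sigma$. Words are over $\Sigma\sqcup\Sigma^{-1}$, and \emph{reduced} means freely reduced. We use the same symbol for a word and the group element it represents. The letters of a word $x$ are $x[0],\ldots,x[|x|-1]$. We write $x[i:j]$ for $x[i]\cdots x[j-1]$ and $x[:j]$ for $x[0:j]$. The word $x$ has \emph{period} $d$ if $x[i]=x[i-d]$ whenever $d\leq i<|x|$.

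\subsection{Compression}

An \emph{SLP} is a list of rules $X\to a$ or $X\to YZ$, one for each \emph{non-terminal} $X$, where $a$ is a letter and $Y$ and $Z$ are earlier non-terminals. SLPs with other right-hand sides can be put in this form in polynomial time, the empty word being treated separately. Each non-terminal produces one word, which we denote by the same symbol, and its \emph{height} is the depth of its derivation tree. A \emph{compressed word} is a word given by an SLP. Its length, and its letter at a given position, can be computed in polynomial time. All integers are written in binary.

We quote one result about compressed words. The first half is due to Plandowski \cite{plandowski_94} and the second to Karpinski, Rytter and Shinohara \cite{karpinski_95}; see \cite{lifshits_07} for a proof of both. The second half is used only to take a root in Proposition \ref{order}.

\begin{thm}
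\label{equality}
Given compressed words $x$ and $y$, one can decide in polynomial time whether $x=y$, and whether $x$ is a subword of $y$.
\end{thm}

By an \emph{operation} we mean forming an inverse, a subword or a concatenation of words that have already been constructed. The next lemma is standard.

\begin{lma}
\label{operations}
The words obtained by $t$ operations from an SLP with $n$ rules are all produced by one SLP with $O((n+t)^2)$ rules, which can be computed in polynomial time.
\end{lma}

\begin{proof}
Along with each rule we keep a rule for the inverse word. A concatenation adds one such pair and raises the maximal height by at most one. If $X\to YZ$, then a prefix of $X$ is either a prefix of $Y$ or is $Y$ followed by a prefix of $Z$. By induction, if $X$ has height $h$, any non-empty prefix is produced by a non-terminal of height at most $h$ after adding at most $h$ pairs of rules. The same is true of suffixes. Thus heights stay below $n+t+1$ and each operation adds $O(n+t)$ rules.
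\end{proof}

Binary search with Theorem \ref{equality} finds the longest common prefix of two compressed words, and the first occurrence of one in the other. In particular, the reduced product of two reduced words can be found in polynomial time and costs $O(1)$ operations. Doing this for each rule in turn reduces a compressed word in polynomial time, as in \cite{lohrey_06,schleimer_08}. Powers are formed by repeated squaring.

\subsection{Compressed graphs}

A \emph{compressed graph} $\Gamma$ is a finite graph in which each oriented edge $e$ has a non-empty reduced compressed label $\lambda(e)$, with $\lambda(e^{-1})=\lambda(e)^{-1}$. We put $|e|=|\lambda(e)|$. Cutting every edge into \emph{unit edges}, one for each letter, gives the \emph{expansion} $\widehat\Gamma$, whose vertices we call \emph{points}. The expansion is never constructed. A point is specified by an edge and an offset, and can be made into a vertex by subdividing that edge. Paths are taken in $\widehat\Gamma$, and $\gamma(j)$ is the point that a path $\gamma$ reaches after $j$ steps. For a subgraph $S$, we write $|S|$ for its number of unit edges, $b_0(S)$ for its number of components and $b_1(S)$ for $\dim H_1(S;\Q)$.

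We call $\Gamma$ \emph{folded} if distinct oriented edges with the same origin have labels with distinct first letters. In that case, two paths with the same label that are at the same point at the same time are equal. If there is a path from $p$ with label $x$, we say that $x$ \emph{can be read} from $p$ and write $p\cdot x$ for its endpoint.

A connected graph with a base vertex $q_0$ \emph{represents} the subgroup of $F(\Sigma)$ given by the labels of the loops at $q_0$. A \emph{fold} identifies two distinct oriented unit edges that have the same origin and the same label. A \emph{pruning} collapses a unit edge that ends at a leaf other than $q_0$. We use the following basic facts from \cite{sta_83,kapovich_02}. Folds and prunings preserve the subgroup represented and are surjective on fundamental groups. If $\Gamma$ represents $H$, is folded and has no leaf except possibly $q_0$, then every edge lies on a loop at $q_0$ with reduced label, and the Schreier graph of the right cosets of $H$ is $\widehat\Gamma$ with trees attached. In particular, a reduced word $x$ lies in $H$ if and only if $q_0\cdot x=q_0$.

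We call a connected based graph \emph{tidy} if every vertex other than $q_0$ has degree at least three. If it has $m$ edges, then it has $m-b_1(\Gamma)$ such vertices. Hence $2m\geq 3(m-b_1(\Gamma))$, that is,
\begin{equation}
\label{edge_bound}
m\leq 3\,b_1(\Gamma).
\end{equation}

In the language of \cite{linton_21}, vertices are states, oriented edges are transitions, and a folded graph with an initial state and a set of final states is an involutive compressed deterministic automaton. It is a \emph{compressed Stallings automaton} for $H$ if the words it accepts represent exactly the elements of $H$ and, subject to this, it has as few states and transitions as possible.

\begin{lma}
\label{minimal}
A tidy folded graph $\Gamma$ representing $H$, with $q_0$ as its initial state and only final state, is a compressed Stallings automaton for $H$.
\end{lma}

\begin{proof}
Only minimality needs proof. Let $\mathcal{B}$ be any folded automaton whose accepted words represent exactly $H$. As it is folded, it accepts every reduced word in $H$. For each vertex $v$ of $\Gamma$ choose a reduced word $g_v$ with $q_0\cdot g_v=v$, taking $g_{q_0}$ empty. If a letter $a$ can be read from $v$, then either $g_v$ ends in $a^{-1}$ or $g_va$ extends to a reduced word in $H$. So $g_v$ leads in $\mathcal{B}$ from the initial state to a point $v'$ with $\deg v'\geq\deg v$. This point is initial or has degree at least three, so it is a state. If $u'=v'$ and $g_vy$ is a reduced word in $H$, then $\mathcal{B}$ also accepts $g_uy$, so $Hg_u=Hg_v$ and $u=v$. Thus $\mathcal{B}$ has at least as many states and transitions as $\Gamma$.
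\end{proof}

\section{Reading words in a folded graph}

In this section $\Gamma$ is a folded compressed graph with $m\geq1$ edges. A path with non-empty reduced label does not backtrack, so it runs along a sequence of oriented edges $e_1,\ldots,e_r$, of which only the first and the last may be traversed partially. We call this sequence its \emph{route}. Exponentially many paths may share a label, but they have few routes.

\begin{lma}
\label{routes}
The paths labelled by a given non-empty reduced word $x$ have $O(m^2\log(2|x|))$ distinct routes.
\end{lma}

\begin{proof}
At most $2m$ routes consist of a single edge. For a path with a longer route, let $s\geq 1$ and $t\geq 1$ be the numbers of letters it reads in its first and last edge. Reversing paths replaces $x$ with $x^{-1}$ and exchanges $s$ with $t$, so it suffices to count the routes of paths with $s\leq t$. Sort these paths into $O(m\log(2|x|))$ classes according to their first edge $e$ and the power $\sigma$ of $3/2$ with $\sigma\leq s<3\sigma/2$. Let $\gamma_0,\ldots,\gamma_M$ be paths in one class with distinct routes, and write $s_i,t_i$ for their values of $s,t$. We show that $M\leq m$.

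These paths start at distinct points of $e$, so we may number them so that $d_i=s_i-s_0$ satisfies $0<d_i<\sigma/2$ for $i\geq1$. The path $\gamma_i$ reaches $\gamma_0(0)$ after $d_i$ steps and then follows $\gamma_0$ to the end of $e$. Hence $x[:s_i]$ has period $d_i$. Let $\tau_i\geq s_i\geq\sigma$ be the length of the longest prefix of $x$ with period $d_i$. Since $\Gamma$ is folded, the part of $\gamma_i$ between times $d_i$ and $\tau_i$ is an initial segment of $\gamma_0$.

If $\tau_i=|x|$, then $\gamma_i$ follows $\gamma_0$ and stops $d_i$ steps before its end. As $d_i<s_0\leq t_0$, the two paths would have the same route. So $\tau_i<|x|$ and $x[\tau_i]\neq x[\tau_i-d_i]$. The paths $\gamma_i$ and $\gamma_0$ therefore enter the point $\gamma_i(\tau_i)$ along the same unit edge and leave it along different ones. This point has degree at least three.

Finally, the $\tau_i$ are all equal. For if $\tau=\tau_i<\tau_j$, then $d_i+d_j<\tau$ and the two periods give
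\[
x[\tau]=x[\tau-d_j]=x[\tau-d_j-d_i]=x[\tau-d_i],
\]
a contradiction. Distinct paths labelled $x$ are at distinct points at any given time, so we have found $M$ distinct vertices of degree at least three. There are at most $m$ of these.
\end{proof}

\begin{thm}
\label{reading}
Given $\Gamma$, a point $p$ and a reduced compressed word $x$, one can compute in polynomial time the longest prefix of $x$ that can be read from $p$, and the point where it ends.
\end{thm}

\begin{proof}
By binary search, it suffices to decide whether a non-empty reduced word $x$ can be read from $p$ and, if so, to find $p\cdot x$. Every non-terminal $X$ in the derivation of $x$ produces a reduced word. For each of them we keep a list, initially empty, of paths labelled $X$, stored by their endpoints.

From a stored path and the first and last letters of $X$ we recover the first and last edges $e,e'$ of its route. We also recover the label $y$ of the whole route, which is $X$ preceded by a prefix of $\lambda(e)$ and followed by a suffix of $\lambda(e')$. A point $q$ is the start of a path labelled $X$ with this route if and only if $q$ lies on $e$ at an offset $i<|e|$ such that
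\[
|y|-|e'|<i+|X|\leq|y|\qquad\text{and}\qquad y[i:i+|X|]=X.
\]
In that case $q\cdot X$ lies on $e'$ at offset $i+|X|-|y|+|e'|$. By Theorem \ref{equality}, this test takes polynomial time.

Define a procedure $\Read(q,X)$ as follows. If $X$ is a letter, return $q\cdot X$, or abort the whole computation if this is undefined. If $X\to YZ$, apply the test to each path on the list of $X$, and return $q\cdot X$ if one succeeds. If none does, compute $q'=\Read(\Read(q,Y),Z)$, add the path from $q$ to $q'$ to the list of $X$, and return $q'$.

Calling this procedure on $p$ and the non-terminal for $x$ returns $p\cdot x$ if it exists and aborts otherwise. A call on $X$ that recurses and then returns adds a path with a new route to the list of $X$. Lemma \ref{routes} bounds the number of such calls, and the length of each list, by a polynomial. At most one further call on each non-terminal is cut short by an abort. So the total time is polynomial.
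\end{proof}

The same count of routes lets us follow the powers of a word.

\begin{prop}
\label{order}
Given $\Gamma$, a point $p$ and a non-empty cyclically reduced compressed word $v$, one can compute in polynomial time the integer $j\geq0$ with $\{i\in\Z\mid p\cdot v^i=p\}=j\Z$.
\end{prop}

\begin{proof}
Find the first positive position at which $v$ occurs in $v^2$, and let $z$ be the prefix of $v$ of that length. Then $v=z^c$ for some $c$ and $z$ is not a proper power, so $z$ occurs in $z^2$ only at positions $0$ and $|z|$. Let $P$ be the number of points. Reading $z$ is a partial injection on the points. So if $z^P$ cannot be read from $p$, then $j=0$. Otherwise the sequence $p_i=p\cdot z^i$ is periodic, with least period $\ell\leq P$, and $j=\ell/\gcd(\ell,c)$. It remains to find $\ell$.

Make $p$ a vertex. Let $s_i\geq 1$ be the number of steps from $p_i$ to the end of the edge along which $z$ leaves $p_i$. Starting from $i=0$, repeatedly replace $i$ with $i+\lceil s_i/|z|\rceil$ and compute $p_i$ by Theorem \ref{reading}, stopping on the first return to $p$. The points we skip are interior to edges, so we stop at $i=\ell$.

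Each jump lands on an index $i+1$ with $0\leq i<\ell$ and $s_i\leq|z|$. The paths labelled $z^2$ that start at these points $p_i$ have distinct routes. Indeed, two with the same route would start on its first edge at a distance $d$ from each other with $0<d<|z|$, and then $z$ would occur in $z^2$ at position $d$. By Lemma \ref{routes}, there are polynomially many jumps.
\end{proof}

\section{Folding a compressed graph}

We fold in rounds. Each round either folds the whole graph or shrinks some leafless subgraph by a definite proportion, and a potential function limits how often the latter can happen.

\subsection{Sliding edges}

Let $\Delta$ be a folded subgraph of $\Gamma$ and let $e$ be an oriented edge not in $\Delta$. Let $u$ be the longest prefix of $\lambda(e)$ that can be read in $\Delta$ from the origin of $e$, and make the point $p$ where it ends into a vertex. (If the origin is not on $\Delta$, then $u$ is empty and $p$ is the origin.) To \emph{slide $e$ along $\Delta$}, remove $u$ from the label of $e$ and move the origin of $e$ to $p$. If no label is left, delete $e$ and identify its terminus with $p$.

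A slide is a sequence of $|u|$ folds within $\Delta\cup e$. It takes polynomial time by Theorem \ref{reading}. If the terminus of $e$ is a leaf of $\Delta\cup e$, then the image of $\Delta\cup e$ is folded, by the maximality of $u$.

\begin{prop}
\label{round}
Given a connected compressed graph $\Gamma$ with $m$ edges, one can compute in polynomial time a compressed graph $\Gamma'$, related to $\Gamma$ by a composition of folds $f\colon\widehat\Gamma\to\widehat{\Gamma'}$, such that one of the following holds:
\begin{enumerate}
\item $\Gamma'$ is folded;
\item $\Gamma$ has a non-empty subgraph $C$, with all degrees at least two, such that $|C|-|f(C)|\geq |C|/(2m)$.
\end{enumerate}
The graph $\Gamma'$ has $O(m)$ edges, and its labels are obtained from those of $\Gamma$ by $O(m)$ operations.
\end{prop}

\begin{proof}
Put $C_m=\Gamma$. For $j=m,\ldots,1$, let $e_j$ be an oriented edge of $C_j$ that ends at a leaf of $C_j$ if there is one, and a longest edge of $C_j$ otherwise. Let $C_{j-1}$ be the union of the other edges of $C_j$.

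We now process $e_1,\ldots,e_m$ in this order. When we come to $e_j$, all folds so far will have taken place within the image $\Delta$ of $C_{j-1}$, and $\Delta$ will be folded. If $e_j$ ends at a leaf of $C_j$, then it also ends at a leaf of $\Delta\cup e_j$. We slide it along $\Delta$, which makes the image of $C_j$ folded, and go on to $e_{j+1}$.

Suppose instead that $C_j$ has no leaf, so that $|e_j|\geq|C_j|/m$. Put $L=\lfloor|e_j|/2\rfloor$. If $L>0$, cut $e_j$ at a new vertex $q$ into edges $e'$ and $e''$ of length at least $L$, both oriented towards $q$. Slide $e'$ along $\Delta$. The image $\Delta'$ of $\Delta\cup e'$ is folded, so we may then slide $e''$ along $\Delta'$. Say that these two slides perform $d'$ and $d''$ folds. If $L=0$, do nothing and put $d'=d''=0$.

We claim that if $d'+d''<L$, then the image of $C_j$ is now folded. In this case neither edge is used up. After the first slide, $q$ is a leaf of $\Delta'$ at the end of an edge of length $|e'|-d'>d''$, so the second slide does not reach $q$. By the maximality of the prefix removed from $e''$, no fold is then possible at any point other than $q$. None is possible at $q$, because the only two unit edges there are consecutive unit edges of $e_j$ and $\lambda(e_j)$ is reduced. This proves the claim.

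If the image of $C_j$ is folded, we go on to $e_{j+1}$. If it is not, we perform one more fold within it and stop. By the claim, the image of $C_j$ has then lost at least $L+1\geq|e_j|/2\geq|C_j|/(2m)$ unit edges, so (2) holds with $C=C_j$. If we never stop in this way, then (1) holds. Processing one edge creates $O(1)$ edges and uses $O(1)$ operations.
\end{proof}

\subsection{Tidying}

To \emph{tidy} a connected based graph, repeat the following for as long as there is a vertex $v\neq q_0$ of degree at most two. If $v$ is a leaf, delete it and its edge. If $v$ has degree two, replace it and its two edges with one edge labelled by the reduced product of their labels; if this product is empty, contract the new edge.

Each step lowers the number of vertices and uses $O(1)$ operations. On the expansion it is a composition of folds and prunings: we fold the cancelling letters together at $v$ and prune the resulting arc. A folded graph stays folded, since no cancellation occurs in it.

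\subsection{A potential function}

Let $G$ be the expansion of a connected compressed graph and let $T>0$. Define
\[
c_T(G)=\min_S\left(\frac{|S|}{T}+b_0(S)+2\big(b_1(G)-b_1(S)\big)\right),
\]
where $S$ ranges over all subgraphs of $G$. Thus we pay for the unit edges and components that we keep, and for the cycles that we leave out. Each term is non-negative and $S$ may be empty, so $0\leq c_T(G)\leq 2b_1(G)$. The algorithm never computes this number.

\begin{lma}
\label{potential}
Let $f\colon G\to G'$ be a composition of folds and prunings. Let $C\subset G$ be a subgraph with all degrees at least two and with $|C|<T$. Then
\[
c_T(G')\leq c_T(G)-\frac{|C|-|f(C)|}{T}.
\]
In particular, taking $C$ empty, $c_T(G')\leq c_T(G)$.
\end{lma}

\begin{proof}
Let $S$ attain the minimum for $G$. We first show that $C\subset S$. If not, then passing from $S$ to $S\cup C$ adds $\alpha\geq1$ edges and $\beta\geq 0$ vertices. Every new vertex meets at least two ends of new edges, so $\alpha\geq\beta$. If $\alpha=\beta$, then the new edges form circles disjoint from $S$, and $b_1$ increases. In either case
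\[
2b_1-b_0=b_1+\#\text{edges}-\#\text{vertices}
\]
increases by at least one, while $|S|/T$ increases by less than one. This contradicts the choice of $S$.

Now use $f(S)$ to bound $c_T(G')$. Since $C\subset S$, we have $|S|-|f(S)|\geq|C|-|f(C)|$. Clearly $b_0(f(S))\leq b_0(S)$. Finally, $f$ induces a surjection
\[
H_1(G;\Q)/H_1(S;\Q)\to H_1(G';\Q)/H_1(f(S);\Q),
\]
so $b_1(G')-b_1(f(S))\leq b_1(G)-b_1(S)$. Adding these inequalities gives the result.
\end{proof}

\subsection{The algorithm}

The input to Algorithm \ref{folding_algorithm} is a list of non-empty reduced compressed words $w_1,\ldots,w_k$ with $k\geq 1$. We call one execution of its third step a \emph{round}.

\begin{algorithm}
\caption{Compressed Stallings folding}\label{folding_algorithm}
\begin{enumerate}
\item Let $\Gamma$ be the graph with one vertex $q_0$ and loops labelled $w_1,\ldots,w_k$.
\item If $\Gamma$ is folded, output $\Gamma$ and stop.
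\item Apply Proposition \ref{round} to $\Gamma$ and tidy the result. Call the new graph $\Gamma$ and return to (2).
\end{enumerate}
\end{algorithm}

\begin{prop}
\label{round_bound}
Let $N=|w_1|+\cdots+|w_k|$ and $h=\lfloor\log_2N\rfloor+1$. Algorithm \ref{folding_algorithm} stops after at most $24k^2h+1$ rounds and outputs a tidy folded graph representing $\langle w_1,\ldots,w_k\rangle$. It runs in polynomial time.
\end{prop}

\begin{proof}
Each round is a composition of folds and prunings. So at the start and end of every round, $\Gamma$ is tidy, represents $\langle w_1,\ldots,w_k\rangle$, and satisfies $|\Gamma|\leq N$ and $b_1(\Gamma)\leq k$. By \eqref{edge_bound} it has at most $3k$ edges. Put
\[
\Phi=\sum_{i=1}^h c_{2^i}(\widehat\Gamma),\qquad\text{so that}\qquad 0\leq\Phi\leq 2kh.
\]
By Lemma \ref{potential}, no term of this sum ever increases. In every round but the last, alternative (2) of Proposition \ref{round} holds, so some subgraph $C$ with all degrees at least two loses at least $|C|/(6k)$ unit edges. Choose $i$ with $|C|<2^i\leq2|C|$; then $1\leq i\leq h$. By Lemma \ref{potential}, the $i$th term of $\Phi$ drops by at least $1/(12k)$. Hence there are at most $24k^2h$ such rounds.

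Each round uses $O(k)$ operations to form new labels, and $h$ is at most linear in the size of the input. By Lemma \ref{operations}, all labels that ever occur are produced by a single SLP of polynomial size. (The auxiliary words used in tests are discarded afterwards.) Every round therefore takes time polynomial in the size of the original input.
\end{proof}

We can now prove the main theorem of \cite{linton_21}, with $n^{O(1)}$ in place of $n^{O(k)}$.

\begin{thm}
\label{main_subgroup}
Let $w,w_1,\ldots,w_k$ be words over $\Sigma\sqcup\Sigma^{-1}$, given by SLPs of total size $n$, and let $H=\langle w_1,\ldots,w_k\rangle\leq F(\Sigma)$. Each of the following can be computed in time $n^{O(1)}$, where the exponent does not depend on $k$:
\begin{enumerate}
\item a compressed Stallings automaton for $H$;
\item an SLP for a shortest word $x$ such that $w\in Hx$;
\item an SLP for a generator of $\langle w\rangle\cap H$.
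\end{enumerate}
\end{thm}

\begin{proof}
Reduce all the input words and discard the empty generators. If none is left, then $H$ is trivial, and the answers are a single vertex, $w$ and the empty word. Otherwise let $\Gamma$ be the output of Algorithm \ref{folding_algorithm}. Proposition \ref{round_bound} and Lemma \ref{minimal} give (1).

For (2), use Theorem \ref{reading} to write $w=w'w''$, where $w'$ is the longest prefix that can be read from $q_0$, and make $p=q_0\cdot w'$ a vertex. In the Schreier graph of $H$, the coset $Hw$ is reached from $p$ by reading $w''$ in a tree that meets $\widehat\Gamma$ only at $p$. So we may take $x=gw''$, where $g$ labels a shortest path from $q_0$ to $p$ in $\Gamma$. Dijkstra's algorithm, with edge lengths $|e|$, finds $g$ as a product of $O(k)$ edge labels.

For (3), we may assume that $w$ is non-empty. Let $u$ be the longest common prefix of $w$ and $w^{-1}$. Then $w=uvu^{-1}$ with $v$ non-empty and cyclically reduced, and for $i\neq0$ the reduced form of $w^i$ is $uv^iu^{-1}$. If $u$ cannot be read from $q_0$, the intersection is trivial. Otherwise $w^i\in H$ if and only if $p\cdot v^i=p$, where $p=q_0\cdot u$. Proposition \ref{order} gives an integer $j$ with $\langle w\rangle\cap H=\langle w^j\rangle$, and repeated squaring gives an SLP for $w^j$.
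\end{proof}

The word $x$ in (2) is empty exactly when $w\in H$, so we obtain:

\begin{cor}
\label{main_cor}
The fully compressed subgroup membership problem for free groups is in P, even when the number of generators of the subgroup is part of the input.
\end{cor}

\end{document}
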